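\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ut}{\widetilde{\mathcal{U}}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\UU}{\widetilde{\mathbb{U}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{The Beilinson Equivalence for Singular Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
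Let $\Ut$ be the Rees algebra of the enveloping algebra of a coherent Lie algebroid $L$ on a noetherian affine scheme $X$. When $X$ is a smooth complex variety and $L$ is locally free, Muller \cite{Mu} proved that $qgr(\Ut)$ is derived equivalent to an algebra coherent over $X$. We prove the equivalence for all $X$ and $L$, with a coherent dg algebra and the optimal number of twists. In characteristic zero, passing to the derived enveloping algebra always yields a connective dg algebra. For $\Ut$ itself we obtain an ordinary algebra when the symbol algebra has regularity at most one, and, in characteristic zero, when $L$ has at most two local generators or $X$ is a smooth curve. All three bounds are sharp. For the vector fields on $\mathbb{A}^d$ vanishing at the origin, an ordinary algebra exists exactly when $d\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

We state the results first for singular foliations, where the new phenomena already appear, and then for arbitrary coherent Lie algebroids.

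\subsection{Main Theorem: Singular Foliations.}

Let $X$ be an affine variety over $\CC$. A \textbf{singular foliation} on $X$ is a submodule $L\subset\mathcal{T}_X$ closed under the bracket. Typical examples are the vector fields tangent to a subvariety, or those generated by a group action. The enveloping algebra $\U$ of $L$ is filtered by order, with Rees algebra $\Ut=\bigoplus_j\U^jt^j$ and commutative symbol algebra $\Ub=\Ut/t$. Following Artin and Zhang \cite{AZ}, let $qgr(\Ut)$ be the category of finitely generated graded $\Ut$-modules modulo those with only finitely many non-zero components. Write $\cO$ for the image of $\Ut$ in this category, and put
\[T_m:=\bigoplus_{i=0}^m\cO(-i),\qquad E_m:=\R\Hom(T_m,T_m)^{op}.\]

Suppose $X$ is smooth and $L$ is locally free of rank $n$. Muller \cite{Mu} proved that $E_n$ is then the triangular algebra
\begin{equation}\label{eq:tri}
\begin{pmatrix}
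\cO_X&\U^1&\cdots&\U^n\\
0&\cO_X&\cdots&\U^{n-1}\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&\cO_X
\end{pmatrix}
\end{equation}
and that $\R\Hom(T_n,-)$ is a derived equivalence. This extends the theorems of Beilinson \cite{Be} for $\PP^n$ and of Ben-Zvi and Nevins \cite{BZN} for differential operators on a curve. The proof rests on the Koszul and Gorenstein properties of $\Ut$, which are not available for a general foliation.

For any $L$, let $n$ be the largest dimension of a fiber $L\otimes k(x)$. Let $\reg\Ub$ be the Castelnuovo--Mumford regularity, that is, the largest $i+j$ for which the local cohomology $H^i_+(\Ub)_j$ at the irrelevant ideal is non-zero.

\begin{mthm}[The Beilinson Equivalence for Singular Foliations]
For every singular foliation, $\R\Hom(T_n,-):D^b(qgr(\Ut))\to D^b(mod(E_n))$ is an equivalence, and the dg algebra $E_n$ is coherent over $X$. If $\reg\Ub\leq1$, then $qgr(\Ut)$ is also derived equivalent to an ordinary algebra coherent over $X$.

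For the vector fields on $\mathbb{A}^d$ which vanish at the origin, $qgr(\Ut)$ is derived equivalent to a left noetherian ring if and only if $d\leq3$.
\end{mthm}

Thus dg algebras cannot be avoided, even for a linear foliation of affine space.

\subsection{Main Theorem: Coherent Lie Algebroids.}

Now let $k$ be any commutative ring, $R$ a noetherian commutative $k$-algebra, and $X=\operatorname{Spec}R$. A \textbf{coherent Lie algebroid} is a finitely generated $R$-module $L$ with a $k$-linear Lie bracket and an $R$-linear Lie algebra map $\rho:L\to Der_k(R)$, the \textbf{anchor}, such that $[l,fl']=f[l,l']+\rho(l)(f)l'$. We define $\Ut$, $\Ub$, $T_m$, $E_m$ and $n$ as before. When $k$ is a field of characteristic zero, we may also resolve $L$ before taking its enveloping algebra. This gives a dg Rees algebra $\UU$, which is quasi-isomorphic to $\Ut$ if $L$ is locally free.

\begin{mthm}[The Beilinson Equivalence for Coherent Lie Algebroids]
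Let $L$ be any coherent Lie algebroid on $X$.
\begin{enumerate}
\item The dg algebra $E_m$ is coherent over $X$, and
\[\R\Hom(T_m,-):D^b(qgr(\Ut))\to D^b(mod(E_m))\]
is an equivalence if and only if $m\geq n$. The natural map from the algebra \eqref{eq:tri} to $H^*(E_n)$ is bijective if and only if $L$ is locally free of rank $n$.
\item If $k$ is a field of characteristic zero, then $D^b(qgr(\UU))\simeq D^b(mod(\Lambda))$ for a dg algebra $\Lambda$ which is coherent over $X$ and has $H^{>0}(\Lambda)=0$.
\item There is an ordinary algebra $\Lambda$, coherent over $X$, with $D^b(qgr(\Ut))\simeq D^b(mod(\Lambda))$ in each of the following cases:
\begin{enumerate}
\item $\reg\Ub\leq1$;
\item $k$ is a field of characteristic zero and $n\leq2$;
\item $k$ is a field of characteristic zero and $X$ is a smooth curve.
\end{enumerate}
\item None of these three bounds can be raised. There is an $L$ on $\mathbb{A}^2_\CC$, with $n=3$ and $\reg\Ub=2$, for which $qgr(\Ut)$ is not derived equivalent to any left noetherian ring.
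\end{enumerate}
\end{mthm}

The proof uses no resolution of the diagonal, and it does not assume the PBW theorem for $L$. It works on the divisor at infinity $Y=\Proj\Ub$, which is commutative. Generation and finiteness can be tested on $Y$, and this gives the equivalence in (1). For (2) and (3) we prove a lifting theorem (Theorem \ref{thm:lift}). Under some vanishing conditions, it turns a tilting object on $Y$ into one on the non-commutative space, by an elementary modification along $Y$. The lifting theorem is not confined to Lie algebroids or to small regularity; Subsection \ref{sub:weyl} applies it to algebras of arbitrarily large regularity.

We do not know a necessary and sufficient condition on $L$ for an ordinary algebra to exist, and we treat only affine $X$.

The closest earlier results are of two kinds. On the non-commutative side, Burke and Stevenson \cite{BS} extend Orlov's theorem, and with it Beilinson's, to graded Gorenstein rings whose degree zero part has finite global dimension. We assume neither property. On the commutative side, when the bracket and anchor vanish, $qgr(\Ut)$ is the category of coherent sheaves on $\PP(L\oplus\cO_X)$. Jiang and Leung \cite{JL} and Jiang \cite{Ji} give semiorthogonal decompositions for projectivizations of sheaves of homological dimension one. Buchweitz, Leuschke and Van den Bergh \cite{BLV} construct a tilting bundle on the projectivization of the cokernel of a generic matrix. Van den Bergh \cite{VdB} and Toda and Uehara \cite{TU} construct tilting bundles, under vanishing hypotheses, for morphisms with fibers of dimension at most one and two. Their results overlap with the commutative case of (3b).

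\subsection{Outline of the Paper.}

Section 2 introduces a class of Rees algebras containing both $\Ut$ and $\UU$. Section 3 compares cohomology on the non-commutative space with cohomology at infinity. Section 4 proves part (1), and Section 5 proves parts (2) and (3). Section 6 gives examples, and then the non-examples which complete both main theorems. Appendix A contains the Hochschild homology computation needed for the last of these.

\subsection{Acknowledgements.}

The setting and the question come from \cite{Mu}. The Koszul argument for generation is classical; compare \cite[Lemma 3.2.2]{VdB}. The syzygy objects of Subsection \ref{sub:reg} are modelled on the bundles $\Omega^p(p)$ of \cite{Be,BLV}, Kapranov's bundles on quadrics \cite{Ka}, and the universal extensions of \cite{VdB,TU}. Hochschild homology appears as an obstruction to tilting in \cite{BH}. The proof of Lemma \ref{lem:compact} follows an idea of Neeman \cite{Ne2}.

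\section{Preliminaries.}

\subsection{Notation for Graded Modules.}

Modules are left modules. A graded dg module has a \textbf{weight}, written as a subscript and shifted by $N(j)_l=N_{j+l}$, and a cohomological \textbf{degree}, written as a superscript and shifted by $[i]$. Signs depend only on the degree. An algebra concentrated in degree zero is called \textbf{ordinary}. We write $\Hom^i(M,N)=\Hom(M,N[i])$, and a star in place of $i$ denotes the direct sum over all $i$.

\subsection{Coherent dg Algebras.}

Call an $R$-bimodule \textbf{coherent} if it has a finite filtration whose quotients are finitely generated $R$-modules on which the two actions agree. This class is closed under subquotients and extensions. A dg algebra $E$ is \textbf{coherent over $X$} if it comes with a ring map $R\to H^0(E)$ which makes every $H^i(E)$ a coherent bimodule. Then $D^b(mod(E))$ denotes the subcategory of the derived category $D(E)$ of modules whose total cohomology is finitely generated over $R$. An ordinary coherent algebra is noetherian, and for it this is the usual bounded derived category.

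We use two standard facts about a compact generator $T$ of an algebraic triangulated category with direct sums. The functor $\R\Hom(T,-)$ is an equivalence onto $D(\R\Hom(T,T)^{op})$ \cite{Ke1}. The thick subcategory generated by $T$ consists of all compact objects \cite{Ne1}.

\subsection{Rees Algebras.}

A \textbf{Rees algebra of width $n$} is a graded dg $k$-algebra $A=\bigoplus_{j\geq0}A_j$ in degrees $\leq0$, with $A_0=R$, together with a central non-zero-divisor $t$ of weight $1$ and degree $0$, such that:
\begin{itemize}
\item $S:=A/tA$ is graded commutative;
\item $H^0(S)$ is generated over $R$ by $H^0(S)_1$, which is a finitely generated $R$-module with fibers of dimension at most $n$;
\item each $H^i(S)$ is finitely generated over $H^0(S)$.
\end{itemize}
Fix $x_1,\dots,x_r\in S_1^0$ whose classes generate $H^0(S)_1$. The ring $H^0(A)$ is graded noetherian. Indeed, its $t$-adic filtration is finite in each weight, and the associated graded ring is a quotient of $H^0(S)[t]$.

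For a coherent Lie algebroid, $\U$ acts on $R$, so $\U^0=R$. The algebra $\Ub$ is a quotient of $\Sym L$, and equals $\Sym L$ when $L$ is locally free \cite{Ri}. Hence $\Ut$ is an ordinary Rees algebra of width $n$.

\subsection{The Derived Enveloping Algebra.}\label{sub:derived}

Let $k$ be a field of characteristic zero. There is a quasi-isomorphism of dg Lie algebroids $\mathbb{L}\to L$ such that, without its differential, $\mathbb{L}=R\otimes_k\mathfrak{f}$ is the action algebroid of a free graded Lie algebra $\mathfrak{f}$ in degrees $\leq0$. It is obtained by attaching cells, as in \cite{Nu}. One starts with generators of $L$, and then adjoins generators of degree $-1,-2,\dots$ to kill the kernel of $H^*(\mathbb{L})\to L$. Any such resolution will do.

The enveloping algebra of $\mathbb{L}$ is $\mathbb{U}=R\otimes_kU\mathfrak{f}$, and $\UU$ is its Rees algebra. By the PBW theorem for $\mathfrak{f}$, we have $\UU/t=\Sym_R\mathbb{L}$. If $F\to L$ is a resolution by finitely generated free modules, then $F\to\mathbb{L}$ is a homotopy equivalence, so $\Sym F\to\Sym\mathbb{L}$ is a quasi-isomorphism. Each term of $\Sym F$ is finite over $\Sym F^0$. Thus $\UU$ is a Rees algebra of width $n$.

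Put $A':=H^0(\UU)$. Then
\[A'_0=R,\qquad A'_1=R\oplus L,\qquad A'/t=\Sym L,\qquad A'/(t-1)=\U.\]
The last equality shows that $\Ut$ is the quotient of $A'$ by its $t$-power torsion.

\subsection{Non-Commutative Projective Geometry.}

Let $C$ be $A$ or $S$, and let $D(Gr(C))$ be the derived category of graded dg $C$-modules. A module is \textbf{torsion} if each cohomology class is killed by $H^0(C)_{\geq j}$ for some $j$. Let $\pi:D(Gr(C))\to D(QGr(C))$ be the Verdier quotient by the torsion modules, and write $\cO=\pi A$ and $\cO_Y=\pi S$. Let $D^b(qgr(A))$ consist of those $\pi N$ for which the images of the $H^i(N)$ modulo torsion lie in $qgr(H^0(A))$ and are almost all zero.

For ordinary $A$, these are the usual derived categories. Indeed, the section functor $\omega$ of \cite{AZ}, applied term by term, identifies the derived category of the abelian category $QGr(A)$ with the Verdier quotient. Moreover $QGr(A)$ is locally noetherian, with $qgr(A)$ as its subcategory of noetherian objects.

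\section{The Divisor at Infinity.}

In this section $A$ is any Rees algebra of width $n$.

\subsection{Restriction to Infinity.}\label{sub:res}

Let $A\langle\epsilon\rangle=A\oplus A\epsilon$, where $\epsilon$ is graded central of weight $1$ and degree $-1$, with $\epsilon^2=0$ and $d\epsilon=t$. The map $A\langle\epsilon\rangle\to S$ is a quasi-isomorphism, and we use it to identify the two derived categories. The restriction $\iota_*:D(Gr(S))\to D(Gr(A))$ has left adjoint $\iota^*=A\langle\epsilon\rangle\otimes_A-$. Its right adjoint is $\underline{\Hom}_A(A\langle\epsilon\rangle,-)\simeq\iota^*(1)[-1]$. The unit and counit fit into triangles
\begin{gather}
N(-1)\xrightarrow{t}N\to\iota_*\iota^*N,\label{eq:unit}\\
M(-1)[1]\to\iota^*\iota_*M\to M.\label{eq:counit}
\end{gather}
The first term of \eqref{eq:counit} is the submodule $\epsilon M$.

For a dg $S$-module $M$, let $K(M)$ be its Koszul complex on $x_1,\dots,x_r$. Call $M$ \textbf{saturated} if $K(M)\simeq0$. Call a dg $A$-module $N$ saturated if $\iota^*N$ is.

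\begin{lemma}\label{lem:sat}
Over both $A$ and $S$, there are no non-zero maps from torsion modules to saturated modules. Every module $N$ lies in a functorial triangle
\[\R\tau(N)\to N\to\R\omega(N)\]
with $\R\tau(N)$ torsion and $\R\omega(N)$ saturated. The functors $\iota^*$ and $\iota_*$ preserve both classes.
\end{lemma}
\begin{proof}
The module $K(S)$ is compact over $S$, and over $A$ by \eqref{eq:unit}. Up to shift and twist, it corepresents $K(-)$ over $S$ and $K(\iota^*-)$ over $A$. So the saturated modules are the right orthogonal of the localizing subcategory $\mathcal{K}$ generated by the twists of $K(S)$. Bousfield localization gives the triangle, with first term in $\mathcal{K}$.

The $x_i$ kill the cohomology of $K(S)$, so $\mathcal{K}$ consists of torsion modules. If an endomorphism of a non-zero complex is locally nilpotent on cohomology, its cone is non-zero. Applying this to $t,x_1,\dots,x_r$ in turn (omitting $t$ over $S$), we see that a saturated torsion module is zero. Hence $\R\omega$ kills every torsion module, and $\mathcal{K}$ is the whole torsion class.

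Both functors clearly preserve torsion. Saturation is preserved by $\iota^*$ by definition, and by $\iota_*$ because of \eqref{eq:counit}.
\end{proof}

Thus $D(QGr(A))$ is equivalent to the category of saturated modules, which is closed under direct sums. For $\cN=\pi N$ we write
\[H^i(\cN(j)):=\Hom^i(\cO,\cN(j))=H^i(\R\omega(N))_j.\]
The twists of $\cO$ form a set of compact generators. The same holds for $S$ and $\cO_Y$. The functors $\iota^*$ and $\iota_*$ commute with $\R\tau$, and they descend, with their adjunctions, to the quotient categories.

More generally, consider a map of Rees algebras, possibly with different weight zero parts, which preserves $t$ and takes the $x_i$ to generators. Restriction along it commutes with $K(\iota^*-)$ and preserves torsion. So it commutes with $\R\tau$ and $\R\omega$.

\subsection{Local Cohomology.}

Over $S$, the \v{C}ech complex on the $x_i$ provides a triangle as in Lemma \ref{lem:sat}. Hence $\R\tau$ is ordinary local cohomology, and locally on $X$ it can be computed with $n$ generators. We set
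\[\reg S=\sup\{i+j:\R^i\tau(S)_j\neq0\}.\]
By Serre's theorem, if $M$ is a finitely generated $H^0(S)$-module, then $\R^i\tau(M)_j$ is finitely generated over $R$ and vanishes for $j\gg0$. The next lemma carries such information over to $A$.

\begin{lemma}\label{lem:filt}
For $N\in D(Gr(A))$, the module $\R^i\tau(N)_j$ has an exhaustive increasing filtration, starting from zero, whose $s$th quotient is a subquotient of $\R^{i-1}\tau(\iota^*N)_{j+s}$ for $s\geq1$.
\end{lemma}
\begin{proof}
Filter by the kernels of the powers $t^s$. The filtration is exhaustive because $\R\tau(N)$ is torsion. Multiplication by $t^{s-1}$ embeds the $s$th quotient in the kernel of $t$ on $\R^i\tau(N)_{j+s-1}$. By \eqref{eq:unit}, that kernel is a quotient of $\R^{i-1}\tau(\iota^*N)_{j+s}$.
\end{proof}

\begin{coro}\label{cor:fin}
\begin{enumerate}
\item Each $H^i(\cO(j))$ is a coherent $R$-bimodule.
\item If $\cN\in D^b(qgr(A))$, then $H^*(\cN)$ is finitely generated over $R$.
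\item If a dg $A$-module $N$ has cohomology in degrees $\leq0$, then $H^i(\pi N)=0$ for $i>n$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) The bimodule $A_j$ is filtered with quotients $S_0,\dots,S_j$, so each $H^i(A_j)$ is coherent. For fixed $i$, only finitely many cohomology modules of $S$ contribute to $\R^i\tau(S)$. So its components are finitely generated and vanish in large weight. The filtration of Lemma \ref{lem:filt} on $\R^{i+1}\tau(A)_j$ is therefore finite. It respects right multiplication by $R$, which agrees on $S$ with left multiplication. Hence $\R^{i+1}\tau(A)_j$ is coherent, and so is $H^i(\cO(j))$.

(2) By truncation, we may assume $\cN=\pi N$ for a finitely generated $H^0(A)$-module $N$. Then $\iota^*N$ has at most two cohomology modules, both finitely generated over $H^0(S)$. Apply Serre's theorem and Lemma \ref{lem:filt}.

(3) For $i>n$ we have $\R^i\tau(\iota^*N)=0$, and so $H^i(\pi N)=\R^{i+1}\tau(N)_0=0$.
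\end{proof}

\subsection{Generation and Finiteness.}

\begin{lemma}\label{lem:window}
Let $M\in D(QGr(S))$. If $H^*(M(j))$ is zero (respectively, finitely generated over $R$) for $n$ consecutive values of $j$, then it is so for all $j$. The same holds in $D(QGr(A))$ with $n+1$ consecutive values.
\end{lemma}
\begin{proof}
Represent $M$ by a saturated module. Since $R$ is central in $S$, the first claim is local on $X$. We may thus assume that $y_1,\dots,y_n\in S_1^0$ generate $H^0(S)_1$. The Koszul complex of $M$ on the $y_i$ is both torsion and saturated, so it is acyclic. If $n=0$, this says $M\simeq0$. Otherwise, its weight $j$ part is built from $M_j,\dots,M_{j-n}$, with the two extreme terms occurring once each. So either property spreads from $n$ consecutive weights to the next weight on both sides.

For a saturated $A$-module $N$, use the triangles $N_{j-1}\to N_j\to(\iota^*N)_j$. They give the property for $\iota^*N$ in $n$ consecutive weights, hence in all weights. They then give it for $N$ in all weights.
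\end{proof}

\begin{lemma}\label{lem:nak}
Let $N$ be a saturated $A$-module, and fix $i$. Suppose $H^s(N_j)$ is zero (respectively, finitely generated over $R$) for $0\leq j\leq r$ and $i\leq s\leq i+r$. Then $H^i(N_{\geq0})$ is zero (respectively, finitely generated over $H^0(A)$).
\end{lemma}
\begin{proof}
Put $N'=N_{\geq0}$. The complex $K(\iota^*N')_j$ is built from finitely many copies of the $N'_{j-p}[p]$, with $0\leq p\leq r+1$. For $j>r$ it is quasi-isomorphic to $K(\iota^*N)_j\simeq0$, and for $j<0$ it is acyclic too. Hence $H^iK(\iota^*N')$ is zero (respectively, finitely generated).

Now $K(\iota^*N')$ arises from $N'$ by taking cones of $t,x_1,\dots,x_r$ in turn. If $y$ is one of these elements, acting on the module $P$ of the previous step, then $H^i(P)/yH^i(P)$ embeds in $H^i$ of the cone. All weights are bounded below, so the lemma follows from $r+1$ applications of the graded Nakayama lemma.
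\end{proof}

Since $\pi N_{\geq0}\simeq\pi N$, these two lemmas and Corollary \ref{cor:fin} give the following criterion.

\begin{coro}\label{cor:crit}
For $\cN\in D(QGr(A))$, the following are equivalent.
\begin{enumerate}
\item $\cN$ lies in $D^b(qgr(A))$.
\item $H^*(\cN(j))$ is finitely generated over $R$ for all $j$.
\item $H^*(\cN(j))$ is finitely generated over $R$ for $n+1$ consecutive $j$.
\end{enumerate}
\end{coro}

\section{The Beilinson Equivalence.}

\subsection{Equivalence to $D^b(mod(E_m))$.}

List the summands of $T_m$ in the order $\cO(-m),\dots,\cO$. Then $H^*(E_m)$ is the matrix algebra with $(i,j)$ entry $H^*(\cO(j-i))$, and $R$ maps to its diagonal.

\begin{thm}\label{thm:equiv}
Let $A$ be a Rees algebra of width $n$. Each $E_m$ is coherent over $X$. For $m\geq n$, the object $T_m$ is a compact generator of $D(QGr(A))$, and $\R\Hom(T_m,-)$ restricts to an equivalence $D^b(qgr(A))\simeq D^b(mod(E_m))$.
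\end{thm}
\begin{proof}
Coherence is Corollary \ref{cor:fin}. We have $\Hom^*(T_m,\cN)=\bigoplus_{j=0}^mH^*(\cN(j))$. If this vanishes, then $\cN=0$ by Lemma \ref{lem:window}. So $T_m$ is a compact generator and $D(QGr(A))\simeq D(E_m)$. The two subcategories correspond by Corollary \ref{cor:crit}.
\end{proof}

\subsection{Sharpness.}

The next two theorems complete the proof of part (1).

\begin{thm}\label{thm:tri}
The natural map from the algebra \eqref{eq:tri} to $H^*(E_n)$ is bijective if and only if $L$ is locally free of rank $n$.
\end{thm}
\begin{proof}
Bijectivity means that $\R\tau(\Ut)_j\simeq0$ for $|j|\leq n$. If $L$ is locally free of rank $n$, then $\Ub=\Sym L$ has no local cohomology in weights $>-n$. By Lemma \ref{lem:filt}, $\R\tau(\Ut)_j\simeq0$ for all $j\geq-n$.

For the converse we may assume $n\geq1$. By \eqref{eq:unit}, $\R\tau(\Ub)_j\simeq0$ for $-n<j\leq0$. Localize $\Ub$ at a prime of $R$ and choose a surjection $R^n\to L$. It induces a surjection $P=R[y_1,\dots,y_n]\to\Ub$, with kernel $J$. The map $\R\omega(P)_j\to\R\omega(\Ub)_j$ is a quasi-isomorphism for the $n$ values $-n<j\leq0$. By Lemma \ref{lem:window}, applied over $P$, the ideal $J$ is torsion. Hence $J=0$, and $R^n\to L$ is injective.
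\end{proof}

\begin{thm}
If $m<n$, then $\R\Hom(T_m,-)$ kills a non-zero object of $qgr(\Ut)$.
\end{thm}
\begin{proof}
Let $I$ be the $(n-1)$st Fitting ideal of $L$. Since $n$ is the largest fiber dimension, $R/I$ is non-zero and $L/IL$ is locally free of rank $n$ over it.

The anchor preserves $I$. To see this, let $l\in L$ and work over the dual numbers. The automorphism $1+\delta\rho(l)$ of $R[\delta]/(\delta^2)$ is covered by the automorphism $1+\delta[l,-]$ of $L[\delta]/(\delta^2)$. So it preserves the Fitting ideal $I+\delta I$ of that module, which gives $\rho(l)I\subset I$.

Therefore $L/IL$ is a Lie algebroid over $R/I$, and its Rees algebra $N$ is a quotient of $\Ut$. We have $\iota^*N=\Sym_{R/I}(L/IL)$, so Lemma \ref{lem:filt} gives $\R\omega(N)_j\simeq N_j$ for $j\geq-n$. This is zero for $-n\leq j<0$, and equals $R/I$ for $j=0$. Hence $\pi N(-n)$ is the required object.
\end{proof}

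\section{Tilting Objects.}

When $L$ is not locally free, $T_n$ may have higher self-extensions. In this section we construct a better generator.

\subsection{Lifting from Infinity.}

Let $M$ be a compact generator of $D(QGr(S))$. It lies in the thick subcategory generated by the $\cO_Y(j)$, so $H^0(M)$ is finitely generated over $R$. A choice of $a$ generators defines two triangles,
\begin{equation}\label{eq:mod}
M'\to\cO_Y^{a}\to M,\qquad\qquad\Omega\to\cO^{a}\to\iota_*M.
\end{equation}
We call $\Omega$ the \textbf{elementary modification} of $\cO^a$ along $M$.

\begin{thm}[The lifting theorem]\label{thm:lift}
Let $A$ be a Rees algebra, and suppose that
\[H^{>0}(\cO)=0,\qquad H^{>0}(M)=0,\qquad\Hom^{>0}\bigl(M,\,M\oplus\cO_Y(1)\oplus M'(1)\bigr)=0.\]
Put $T=\cO\oplus\Omega$ and $\Lambda=\R\Hom(T,T)^{op}$. Then $\Lambda$ is coherent over $X$, it has $H^{>0}(\Lambda)=0$, and
\[\R\Hom(T,-):D^b(qgr(A))\to D^b(mod(\Lambda))\]
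is an equivalence. If $A$ is ordinary and $M$ and $M'$ are sheaves, then $\Lambda$ is quasi-isomorphic to an ordinary algebra.
\end{thm}
\begin{proof}
\textbf{Generation.} The objects $\iota_*\cO_Y(j)$ are compact by \eqref{eq:unit}, and hence so are $\iota_*M$ and $T$. The thick subcategory generated by $T$ contains $\cO$ and $\iota_*M$. So it contains every $\iota_*\cO_Y(j)$, and then every $\cO(j)$. Thus $T$ is a compact generator.

\textbf{Vanishing.} The map $H^0(\cO^a)\to H^0(M)$ is onto. With the first two hypotheses, this gives $\Hom^{>0}(\cO,T)=0$. For $s>0$, the group $\Hom^s(\Omega,T)$ therefore embeds in
\[\Hom^{s+1}(\iota_*M,T)=\Hom^s\bigl(M,\,\cO_Y(1)\oplus\iota^*\Omega(1)\bigr).\]
The composite $\cO_Y^a\to\iota^*\iota_*M\to M$ is the map in the first triangle of \eqref{eq:mod}. So the octahedral axiom and \eqref{eq:counit} give a triangle
\[M\to\iota^*\Omega(1)\to M'(1).\]
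The displayed group now vanishes by the third hypothesis.

\textbf{Coherence.} Represent $M$ by a saturated dg $S$-module, and the chosen generators by cocycles. Because $R$ is central in $S$, the resulting map $A^a\to M$ is a map of dg $(A,R)$-bimodules. Hence $R$ acts on the right of the whole second triangle in \eqref{eq:mod}. This gives a ring map $R\to H^0(\Lambda)$.

The ring $R$ also acts on the triangles $\cO(j-1)\to\cO(j)\to\iota_*\cO_Y(j)$. It acts on $\iota_*$ of every triangle and every direct sum decomposition in the $R$-linear category $D(QGr(S))$. All the resulting long exact sequences are sequences of bimodules. They reduce the coherence of $\Hom^i(T,T)$ to that of the $H^s(\cO(j))$, which is Corollary \ref{cor:fin}.

\textbf{The bounded categories.} Fix $\cN\in D(QGr(A))$. The objects $P\in D(QGr(S))$ for which $\Hom^*(\iota_*P,\cN)$ is finitely generated over $R$ form a thick subcategory. It contains $M$ exactly when it contains all the $\cO_Y(j)$. By the same triangles, $\Hom^*(T,\cN)$ is finitely generated exactly when all the $H^*(\cN(j))$ are. Now apply Corollary \ref{cor:crit}.

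Finally, suppose $A$ is ordinary and $M$ and $M'$ are sheaves. Then $\cO^a\to\iota_*M$ is an epimorphism in $qgr(A)$. So $T$ lies in this abelian category and has no negative self-extensions.
\end{proof}

\subsection{Regularity.}\label{sub:reg}

Call an object $\cN$ of $D(QGr(A))$ or $D(QGr(S))$ \textbf{$1$-regular} if $H^i(\cN(-q))=0$ whenever $i>q\geq0$. If $\reg S\leq1$, then $\cO$ is $1$-regular. Indeed, for $i>q\geq0$, the module $H^i(\cO(-q))=\R^{i+1}\tau(A)_{-q}$ is built from subquotients of the $\R^i\tau(S)_{s-q}$ with $s\geq1$, and here $i+s-q\geq2$.

We need Mumford's lemma for complexes.

\begin{lemma}\label{lem:mum}
If $M\in D(QGr(S))$ is $1$-regular, then $H^{>0}(M(j))=0$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Take $M$ saturated and use induction on $j$. For $j\geq1$, the acyclicity of $K(M)_j$ shows that $M_j$ is an iterated extension of copies of the $M_{j-p}[p-1]$, with $1\leq p\leq r$. The cohomology of $M_{j-p}$ lies in degrees at most $\max(0,p-j)\leq p-1$.
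\end{proof}

\begin{thm}\label{thm:reg}
If $\cO$ is $1$-regular, then some $M$ satisfies the hypotheses of Theorem \ref{thm:lift}. If $A$ is ordinary, then $M$ and $M'$ may be taken to be sheaves.
\end{thm}
\begin{proof}
Put $M_0=\cO_Y$. Given $M_p$, choose generators of $H^0(M_p(1))$ and form the triangle
\[M_{p+1}\to\cO_Y^{a_p}\to M_p(1).\]
We claim that every $M_p$ is $1$-regular. For $M_0$ this follows from \eqref{eq:unit}. For $i>q\geq0$, the group $H^i(M_{p+1}(-q))$ is a quotient of $H^{i-1}(M_p(1-q))$. The latter vanishes by induction if $q\geq1$, and by Lemma \ref{lem:mum} if $q=0$ and $i\geq2$. In the remaining case, $H^1(M_{p+1})=0$ by the choice of generators.

By construction, $M_p$ is an iterated extension of copies of the $\cO_Y(q)[-q]$, with $0\leq q\leq p$. Since $\Hom^s(\cO_Y(q)[-q],\cN)=H^{s+q}(\cN(-q))$, we have $\Hom^{>0}(M_p,\cN)=0$ for every $1$-regular $\cN$. In particular $\Hom^{>0}(M_p,M_{p'})=0$ for all $p$ and $p'$.

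Let $\mathcal{C}_p$ be the thick subcategory generated by $M_0,\dots,M_p$. The triangles give $\mathcal{C}_p(1)\subset\mathcal{C}_{p+1}$, so $\cO_Y(p)\in\mathcal{C}_p$. By Lemma \ref{lem:window},
\[M=\bigoplus_{p=0}^{n-1}M_p(1)\]
is a compact generator. It has $H^{>0}(M)=0$ by Lemma \ref{lem:mum}. With the generators already chosen, $M'=\bigoplus_{p=1}^nM_p$. Thus $M\oplus\cO_Y(1)\oplus M'(1)$ is a sum of objects $M_{p'}(1)$, and all the hypotheses hold.

If $A$ is ordinary, then $M_p$ has no cohomology sheaves in negative degrees, since the $\cO_Y(q)[-q]$ have none. By Lemma \ref{lem:mum}, the positive degree cohomology of a saturated model of $M_p$ lies in negative weights, so it is torsion. Hence $M_p$ is a sheaf.
\end{proof}

This proves part (3a). It also reduces parts (2), (3b) and (3c) to showing that $\cO$ is $1$-regular.

\subsection{The Regularity of Enveloping Algebras.}

In this subsection $k$ is a field of characteristic zero. We keep the notation of Subsection \ref{sub:derived}, and write $Q=\Sym F^0=R[x_1,\dots,x_r]$. Part (2) follows from the next lemma.

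\begin{lemma}\label{lem:dreg}
For every coherent Lie algebroid, $\reg(\UU/t)\leq0$.
\end{lemma}
\begin{proof}
The degree $-s$ term of $\Sym F$ is a finite sum of modules $Q(-w)$ with $w\leq s$. The local cohomology of $Q(-w)$ lies in degree $r$ and in weights at most $w-r$. So $\R^i\tau(\Sym F)$ is a subquotient of the local cohomology of the term with $s=r-i$. It therefore lies in weights at most $-i$.
\end{proof}

Part (3b) follows by comparing $\Ut$ with $\UU$.

\begin{thm}
If $n\leq2$, then $\pi\Ut$ is $1$-regular.
\end{thm}
\begin{proof}
By Subsection \ref{sub:res}, we may compute cohomology over $\UU$. Let $J$ be the fiber of $\UU\to\Ut$. Its cohomology lies in degrees $\leq0$, and $H^0(J)$ is the $t$-power torsion of $A'$.

We claim that $H^i(\pi J(j))=0$ for $i\geq2$ and all $j$. For the truncation of $J$ in degrees $\leq-1$, this is Corollary \ref{cor:fin}(3). The module $H^0(J)$ has a finite filtration with quotients killed by $t$. For such a quotient $P$, which is a module over $\Sym L$, we have $H^i(\pi P(j))=\R^{i+1}\tau(P)_j=0$ because $i+1>n$. This proves the claim.

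Hence $H^i(\pi\UU(j))\to H^i(\pi\Ut(j))$ is onto for $i\geq1$. The object $\pi\UU$ is $1$-regular by Lemma \ref{lem:dreg}, and so $\pi\Ut$ is too.
\end{proof}

The next criterion involves only the module $L$ when the anchor is injective.

\begin{thm}\label{thm:pbw}
Suppose $\reg\Sym L\leq0$ and $L\to\U$ is injective, as it is for a singular foliation. Then $\Ub=\Sym L$, and so $\reg\Ub\leq0$.
\end{thm}
\begin{proof}
Consider the exact sequence
\[0\to Z\to Q\otimes F^{-1}\to Q\to\Sym L\to0,\]
in which $F^{-1}$ has weight $1$. It gives $\reg Z\leq2$, so $Z$ is generated in weights at most $2$ \cite[Chapter 16]{BSh}. The same is true of its quotient $H^{-1}(\Sym F)=H^{-1}(\UU/t)$.

The connecting map $H^{-1}(\UU/t)\to A'(-1)$ is $A'$-linear, and its image is the kernel of $t$. So this kernel is generated by elements of $A'_0=R$ and $A'_1=R\oplus L$. The images of $R$ and $L$ in $\U$ meet in zero, as one sees by acting on $1\in R$. Thus $A'_0$ and $A'_1$ inject into $\Ut$, which has no $t$-torsion. It follows that $t$ is injective on $A'$. Hence $A'=\Ut$ and $\Ub=\Sym L$.
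\end{proof}

\begin{coro}
If $X$ is a smooth curve, then $\reg\Ub\leq0$. In particular, part (3c) holds.
\end{coro}
\begin{proof}
Replace $L$ by its image in $\U$. This is a coherent Lie algebroid with the same filtered enveloping algebra. It remains to check that $\reg\Sym L\leq0$, and we may do so over a discrete valuation ring $R$ with uniformizer $u$. There $\Sym L=R[y_1,\dots,y_l]/(u^{a_i}y_i)$, with $a_i=\infty$ for the free summands. Each quotient $u^c\Sym L/u^{c+1}\Sym L$ is a polynomial ring over $R/u$, on the variables with $a_i>c$. For large $c$, the module $u^c\Sym L$ is isomorphic to a polynomial ring over $R$. All of these have regularity zero.
\end{proof}

\section{Examples and Non-Examples.}

From now on $k=\CC$.

\subsection{Example: Differential Operators.}

Let $X$ be a normal affine variety with $\mathcal{T}_X$ locally free, and let $L=\mathcal{T}_X$. The maps $\U^j\to\cD^j$ are maps of reflexive modules and are isomorphisms on the smooth locus. So $\U$ is the full ring of differential operators $\cD$. By part (1), Muller's equivalence for $\cD$ holds on $X$, with the same triangular algebra. A singular surface of this kind has been announced in \cite{OAI}.

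\subsection{Example: Poisson Hypersurfaces.}

Suppose $L$ has a presentation $F^{-1}\to F^0$ whose relations form a regular sequence in $\Sym F^0$. Then $\Sym F$ is a Koszul resolution of $\Sym L$. So $t$ is injective on $A'$, and $\Ub=\Sym L$ has regularity at most zero by Lemma \ref{lem:dreg}. Part (3a) applies.

For instance, let $X=\{f=0\}$ be a reduced hypersurface in affine space with a Poisson bracket, and let $L=\Omega^1_X$. The single relation $\sum_i(\partial_if)y_i$ is a non-zero-divisor, because $X$ is reduced and generically smooth. So $qgr(\Ut)$ is derived equivalent to an ordinary coherent algebra, whatever the singularities of $X$.

\subsection{Example: Large Regularity.}\label{sub:weyl}

Let $d\geq2$. The even part of the $d$th Weyl algebra is the ring of differential operators on $\mathbb{A}^d/\{\pm1\}$. Let $A$ be its Rees algebra for half the Bernstein degree, so that $R=\CC$. Then $S$ is the second Veronese ring of $Y=\PP^{2d-1}$, and $\cO_Y(1)=\cO_\PP(2)$. The local cohomology of $S$ lies in degree $2d$ and in weights $\leq-d$. Thus $\reg S=d$, while $H^{>0}(\cO)=0$ by Lemma \ref{lem:filt}.

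In this paragraph, twists and regularity refer to $\cO_\PP(1)$. Let $M=\bigoplus_p\Omega_\PP^p(p+1)$, which is a tilting bundle \cite{Be}, and let $M'$ be the kernel of $H^0(M)\otimes\cO_\PP\to M$. By Bott's formula, $M$ and $M^\vee(2)$ are $0$-regular. So $M'$ is $1$-regular. Regularity is subadditive under tensor products of vector bundles, so $M^\vee(2)\otimes(\cO_\PP\oplus M')$ has no higher cohomology.

By Theorem \ref{thm:lift}, $qgr(A)$ is derived equivalent to a finite-dimensional algebra. The commutative limit is the weighted projective space $\PP(1^{2d},2)$, on which a tilting object is constructed in the appendix of \cite{KP}.

\subsection{Non-Examples.}\label{sub:non}

We first show that any derived equivalence with a ring produces a tilting object.

\begin{lemma}\label{lem:compact}
Let $A$ be an ordinary Rees algebra. Suppose $D^b(qgr(A))\simeq D^b(mod(\Lambda))$ as triangulated categories, for a left noetherian ring $\Lambda$. Then the object $P$ corresponding to $\Lambda$ is a compact generator of $D(QGr(A))$.
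\end{lemma}
\begin{proof}
The category $\mathsf{D}=D^b(qgr(A))$ has two bounded t-structures: the standard one, and the one coming from $\Lambda$, which we mark with a subscript. Let $T=T_m$ with $m=\max(n,r)$, and let $c$ be large.

The class $\mathsf{D}_\Lambda^{\geq0}$ is defined by the vanishing of $\Hom^{<0}(P,-)$. Since $P$ is bounded, $\mathsf{D}^{\geq c}\subset\mathsf{D}_\Lambda^{\geq0}$. Since $T$ is bounded for the second t-structure, $\Hom^{<r}(T,-)$ vanishes on $\mathsf{D}_\Lambda^{\geq c}$. So Lemma \ref{lem:nak} gives $\mathsf{D}_\Lambda^{\geq c}\subset\mathsf{D}^{\geq0}$. Taking orthogonals,
\[\mathsf{D}_\Lambda^{\leq-c}\subset\mathsf{D}^{\leq0},\qquad\mathsf{D}^{\leq-c}\subset\mathsf{D}_\Lambda^{\leq0}.\]

Hence $\Hom(P,\mathsf{D}^{\leq-c-1})=0$. Truncating a graded free resolution gives a triangle $F\to P\to P'$, with $F$ compact and $P'\in\mathsf{D}^{\leq-c-1}$. The second map is zero, so $P$ is a summand of $F$ and is compact.

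Likewise $\Hom(T,\mathsf{D}_\Lambda^{\leq-c-n-1})=0$, by Corollary \ref{cor:fin}(3). Truncating a free resolution of $T$ over $\Lambda$ shows that $T$ lies in the thick subcategory generated by $P$. So $P$ is a generator.
\end{proof}

The next theorem is part (4).

\begin{thm}
There is a Lie algebroid on $\mathbb{A}^2$, with zero bracket and anchor, $n=3$ and $\reg\Ub=2$, such that $qgr(\Ut)$ is not derived equivalent to any left noetherian ring.
\end{thm}
\begin{proof}
Let $Q=\CC[y_1,y_2,y_3]$ and $G=\bigl(Q/(y_1^3,y_2^3)\bigr)_{\geq2}(2)$. This module is generated in weight zero by the six-dimensional space $V=Q_2$. The ideal $Q_{\geq2}$ has linear syzygies, so the relations of $G$ are generated by a subspace $W\subset V\otimes Q_1$. The complete intersection $Q/(y_1^3,y_2^3)$ has local cohomology only in degree $1$, with top weight $3$. So $G$ has local cohomology only in degree $1$, with top weight $1$.

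Let $R$ be the coordinate ring of $\mathbb{A}^2$, and $\m$ the ideal of the origin. Identify $V$ with $\m^5/\m^6$, and put $L=\bigl((R/\m^6)\otimes Q_1\bigr)/W$. Then $n=3$, and there is an exact sequence
\[0\to G\to\Sym_{R/\m^6}L\to(R/\m^5)[y_1,y_2,y_3]\to0.\]
The middle term differs from $\Ub=\Sym_RL$ only in weight zero. Hence $\reg\Ub=2$ and $\R^1\tau(\Ub)_1\neq0$. Here $\Ut=\Ub[t]$, and on the connected scheme $\Proj\Ut$ we get
\[H^1(\cO)=\bigoplus_{j\geq1}\R^1\tau(\Ub)_j\neq0.\]

Suppose a derived equivalence exists, and take $P$ as in Lemma \ref{lem:compact}. It is a perfect complex, and $\cO$ corresponds to a bounded complex of finitely generated projective $\Lambda$-modules. So some summand $P'$ of a finite sum of copies of $P$ has non-zero rank. The composite
\[H^1(\cO)\to\Hom^1(P',P')\xrightarrow{\mathrm{tr}}H^1(\cO)\]
is multiplication by that rank. The middle term is zero, which is a contradiction.
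\end{proof}

The last example is a foliation. It has $H^{>0}(\cO)=0$, so a finer obstruction is needed.

\begin{thm}\label{thm:point}
Let $L$ be the vector fields on $\mathbb{A}^d$ which vanish at the origin. For $d\geq2$ we have $\Ub=\Sym L$ and $\reg\Ub=d-2$. The category $qgr(\Ut)$ is derived equivalent to a left noetherian ring if and only if $d\leq3$.
\end{thm}
\begin{proof}
For $d=1$ the module $L$ is free, so assume $d\geq2$. Let $V$ be the span of the coordinates $u_1,\dots,u_d$. The module $L$ is generated by $\g=\mathfrak{gl}_d$, with basis $y_{ij}=u_i\partial_j$ and relations $u_iy_{jl}=u_jy_{il}$. Thus $n=d^2$. Everything has a further grading, the \textbf{level}, in which the $u_i$ have level $1$ and $\g$ has level $0$. We write it as a superscript in parentheses.

In level $0$, $\Sym L$ is $\Sym\g$. In level $a\geq1$ and weight $l$, the relations allow any permutation of the $a$ indices of the $u$'s together with the $l$ first indices of the $y$'s. So
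\[(\Sym L)^{(a)}_l=\Sym^{a+l}V\otimes\Sym^lV^*=H^0\bigl(\PP^{d-1}\times\PP^{d-1},\cO(a+l,l)\bigr).\]
This injects into the symbol algebra of $\cD(\mathbb{A}^d)$. The filtered maps $\U\to\cD(\mathbb{A}^d)$ and $\U\to U\g$ therefore show that $\Sym L\to\Ub$ is injective in every level.

For $a\geq1$, the K\"unneth formula shows that $\R^i\tau(\Ub^{(a)})_l$ is non-zero exactly when
\begin{equation}\label{eq:kun}
i=d\ \text{ and }\ {-a}\leq l\leq-d,\qquad\text{or}\qquad i=2d-1\ \text{ and }\ l\leq-d-a.
\end{equation}
Level $0$ has regularity $0$. So $\reg\Ub=d-2$, and part (3a) applies when $d\leq3$.

Now let $d\geq4$, and suppose a derived equivalence exists. By Lemma \ref{lem:compact}, $E_n$ is derived Morita equivalent to a dg $\CC$-algebra with cohomology only in degree zero. Hochschild homology is invariant under such equivalences \cite{Ke2}, so $HH_i(E_n)=0$ for $i<0$. This contradicts Theorem \ref{thm:hh}.
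\end{proof}

\appendix

\section{A Hochschild Homology Computation.}

We keep the notation of Theorem \ref{thm:point}, with $d\geq4$. The goal is to find a non-zero class of level one in $HH_{3-d}(E_n)$.

\subsection{The Level One Bimodule.}

Let $B=\Ut^{(0)}$, which is the Rees algebra of $U\g$, and let $G=\Ut^{(1)}$, which is a graded $B$-bimodule. By Subsection \ref{sub:res}, the local cohomology of $\Ut$ may be computed over $B$, one level at a time. Put
\[H=\R^{2d}\tau(G),\qquad\overline{H}=\R^{2d-1}\tau(G/tG).\]
These are graded $B$-bimodules, with the right action given by functoriality. By \eqref{eq:kun} with $a=1$, Lemma \ref{lem:filt} and \eqref{eq:unit}, we have the following facts.
\begin{itemize}
\item $\R\tau(G)$ is concentrated in degree $2d$, and the sequence
\[0\to\overline{H}\to H(-1)\xrightarrow{t}H\to0\]
is exact.
\item $\overline{H}_l\neq0$ exactly when $l\leq-d-1$, and $H_l=0$ for $l>-d-2$.
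\end{itemize}
The two actions of $B$ agree on $G/tG$, and hence on $\overline{H}$. Let $z=\sum_iy_{ii}\in B_1$ be the Euler field. Both $t$ and $z$ are central in $B$, so $\R\tau$ takes left multiplication by either one to left multiplication by the same element. The identities
\[th=ht,\qquad zh-hz=th\]
hold in $G$, and therefore also in $H$.

\begin{lemma}\label{lem:hhB}
The weight zero part of $HH_{d+2}(B,H)$ is non-zero.
\end{lemma}
\begin{proof}
Let $\Gamma=B\otimes_{\CC[t]}B^{op}$. The algebra $B$ is the enveloping algebra over $\CC[t]$ of $\g[t]$ with bracket $t[-,-]$. So $\Tor^\Gamma(B,H)$ is computed by the Chevalley--Eilenberg complex $\bigwedge^\bullet\g\otimes H$, where $\g$ has weight $1$ and acts by commutators \cite[XIII.5]{CE}.

Since $\g=\mathfrak{sl}_d\oplus\CC z$, this complex is the cone of
\[\pm t:\textstyle\bigwedge^\bullet\mathfrak{sl}_d\otimes H(-1)\to\bigwedge^\bullet\mathfrak{sl}_d\otimes H.\]
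This map is onto, with kernel $\bigwedge^\bullet\mathfrak{sl}_d\otimes\overline{H}$. The kernel has zero differential, because $t$ and all commutators vanish on $\overline{H}$. Hence in weight $w$,
\[\Tor_s^\Gamma(B,H)_w=\textstyle\bigwedge^{s-1}\mathfrak{sl}_d\otimes\overline{H}_{w-s+1}.\]

Now $\Gamma$ is the quotient of $B\otimes B^{op}$ by the central non-zero-divisor $t\otimes1-1\otimes t$, which has weight $1$. So there is an exact change of rings sequence
\[HH_{d+2}(B,H)_0\to\Tor_{d+2}^\Gamma(B,H)_0\to\Tor_d^\Gamma(B,H)_{-1}.\]
The middle term is $\bigwedge^{d+1}\mathfrak{sl}_d\otimes\overline{H}_{-d-1}$, which is non-zero. The last term is $\bigwedge^{d-1}\mathfrak{sl}_d\otimes\overline{H}_{-d}=0$.
\end{proof}

\subsection{Passage to the Beilinson Algebra.}

For a graded $B$-bimodule $N$, let $[N]$ be the space of matrices $(N_{j-i})_{0\leq i,j\leq n}$. Then $C=[B]$ is the algebra \eqref{eq:tri} for $\g$, with idempotents $e_0,\dots,e_n$, and $N\mapsto[N]$ is an exact functor to $C$-bimodules.

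\begin{lemma}\label{lem:hhC}
$HH_{d+2}(C,[H])\neq0$.
\end{lemma}
\begin{proof}
The minimal graded bimodule resolution of $B$ has terms $B\otimes W_s\otimes B$, with $W_s=\Tor_s^B(\CC,\CC)$. The space $W_s$ lies in weight $s$, since $\CC\simeq K(B/tB)$ is built from copies of the $B(-s)[s]$. Applying $[-]$ gives a projective bimodule resolution of $C$, with terms
\[\bigoplus_{u=0}^{n-s}Ce_u\otimes W_s\otimes e_{u+s}C.\]
So $HH_*(C,[H])$ is computed by a complex with terms $\bigoplus_{u=0}^{n-s}W_s\otimes H_{-s}$. The weight zero part of $HH_*(B,H)$ is computed by a complex with terms $W_s\otimes H_{-s}$.

Summing over $u$ is a chain map from the first complex to the second. Indeed, the left and right parts of the differential send the $u$th summand to the summands $u+1$ and $u$, and both are present. Both complexes vanish for $s<d+2$. The sum is onto for $s=d+2$, because $d+2\leq n$. So it is onto on homology in that degree, and Lemma \ref{lem:hhB} applies.
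\end{proof}

\begin{thm}\label{thm:hh}
$HH_{3-d}(E_n)\neq0$.
\end{thm}
\begin{proof}
Lemma \ref{lem:sat} holds equally for modules graded by level, and forgetting the level preserves torsion and saturated modules. So $\R\omega(\bigoplus_{i=0}^n\Ut(-i))$ has a semi-free model $P$ graded by level. Let $E$ be the opposite of the dg algebra spanned by its homogeneous endomorphisms of level $\geq0$. Restriction to $\bigoplus_i\Ut(-i)$ identifies the cohomology of both $E$ and $E_n$ with $\bigoplus_iH^*(P_i)$, which vanishes in negative levels. Hence $E\simeq E_n$.

By Theorem \ref{thm:tri} for $\g$, we have $E^{(0)}\simeq C$. The bimodule $E^{(1)}$ lies in a triangle
\[[G]\to E^{(1)}\to[H][1-2d].\]
Since $HH_{2-d}(C,[G])=0$, the group $HH_{3-d}(C,E^{(1)})$ maps onto $HH_{d+2}(C,[H])$. So it is non-zero by Lemma \ref{lem:hhC}.

It remains to see that $HH_*(C,E^{(1)})$ is a summand of $HH_*(E)$. The level one part of the Hochschild complex of $E$ depends only on $E^{(0)}$ and the bimodule $E^{(1)}$, and its homology depends on them only up to quasi-isomorphism. To compute it, we may replace $E$ by the tensor algebra $\mathsf{T}=T_C(W)$, where $W$ is a projective bimodule resolution of $E^{(1)}$. The exact sequence
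\[0\to\mathsf{T}\otimes_CW\otimes_C\mathsf{T}\to\mathsf{T}\otimes_C\mathsf{T}\to\mathsf{T}\to0\]
identifies the level one part with the cone of the endomorphism $w\mapsto w\cdot1-1\cdot w$ of $W/[C,W]$. This endomorphism is zero, and $W/[C,W]$ computes $HH_*(C,E^{(1)})$.
\end{proof}

\end{document}
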